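\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[Holonomy and conical singularities]{Holonomy and positive curvature with conical singularities on $\mathbb S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the convergence theorem of Chen, Li and Wu for conical metrics of positive continuous curvature on $\Sp$, and of their two theorems on the openness of nonexistence. A holonomy inequality confines concentrated curvature to a discrete set before any bubble is extracted. Discreteness then yields the area identity without any analysis of necks.
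\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix distinct points $p_1,\dots,p_m$ on the unit sphere, and let $\beta\in(-1,\infty)^m$. A conformal metric $e^{2u}g_{\Sp}$ has curvature $K>0$ and represents the divisor $\sum\beta_ip_i$, with cone angle $2\pi(1+\beta_i)$ at $p_i$, when
\begin{equation}\label{eq:main}
-\Delta_{\Sp}u=Ke^{2u}-1-2\pi\sum_{i=1}^m\beta_i\delta_{p_i}.
\end{equation}
Solutions are understood as distributions, with $u,e^{2u}\in L^1$. They belong to $W^{1,p}(\Sp)$ for all $p<2$, and they satisfy
\[
\int_{\Sp}Ke^{2u}=2\pi\chi(\Sp,\beta),\qquad \chi(\Sp,\beta):=2+\sum_{i=1}^m\beta_i.
\]

Troyanov \cite{Tr91} solved \eqref{eq:main} in the subcritical range. Beyond that range there are obstructions, even for $K=1$. See \cite{Tr88,Er} for two and three cone points, and \cite{MP,Dey} for the restrictions that holonomy places on the angles. J.~Chen, Y.~Li and Y.~Wu \cite{CLW} proved that nonexistence is stable under perturbation of the data when $\beta$ lies in the following set.

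Let $\mathcal A_m$ consist of those $\beta\in(-1,\infty)^m$ with nonzero entries for which $\frac12\chi(\Sp,\beta)$ is positive and not an integer, and
\begin{equation}\label{eq:Am}
\tfrac12\chi(\Sp,\beta)-\sum_{j\in J}\beta_j\notin\Big\{|J|,\,|J|+1,\,\dots,\,|J|+\big\lfloor\tfrac12\chi(\Sp,\beta)\big\rfloor\Big\}
\end{equation}
for every $J\subset\{j:\beta_j\le\frac12\sum_i\beta_i\}$. (In the definition in \cite{CLW}, $\beta$ is missing from the integer part. We follow the worked example there, which includes it.)

\begin{theorem}[\cite{CLW}]\label{thm:C0}
Let $K\in C^0(\Sp)$ be positive and let $\beta\in\mathcal A_m$. Assume that $\chi(\Sp,\beta)<2$, or that $\beta_i\le1$ for all $i$. If \eqref{eq:main} has no solution for $(K,\beta)$, then it has none for any data in a neighbourhood of $(K,\beta)$ in $C^0(\Sp)\times(-1,\infty)^m$.
\end{theorem}

In the $C^1$ topology, no assumption beyond $\beta\in\mathcal A_m$ is needed.

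\begin{theorem}[\cite{CLW}]\label{thm:C1}
Let $K\in C^1(\Sp)$ be positive and let $\beta\in\mathcal A_m$. If \eqref{eq:main} has no solution for $(K,\beta)$, then it has none for any data in a neighbourhood of $(K,\beta)$ in $C^1(\Sp)\times(-1,\infty)^m$.
\end{theorem}

Theorem \ref{thm:C0} rests on a convergence theorem. For a sequence of metrics whose curvature measures converge weakly, let $\Theta(x)$ be the mass that the limit gives to the point $x$. Bubbles and their levels are recalled in Definition \ref{def:bubble}.

\begin{theorem}[\cite{CLW}]\label{thm:conv}
Let $u_k$ solve \eqref{eq:main} with data $(K_k,\beta^k)$. Assume that $K_k\to K>0$ in $C^0(\Sp)$, that $\beta^k\to\beta\in(-1,\infty)^m$, and that $\chi:=\chi(\Sp,\beta)>0$. Let $c_k$ be the mean value of $u_k$. Along a subsequence, $\Theta$ has finite support, there are finitely many bubbles, and one of the following holds.
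\begin{itemize}
\item[(a)] $u_k\to u$ weakly in $W^{1,p}(\Sp)$ for all $1<p<2$, and
\[
-\Delta_{\Sp}u=Ke^{2u}+\sum_x\Theta(x)\delta_x-1.
\]
Bubbles occur only at points $p_i$ with $\beta_i>1$. They are all at level $1$, and there are at most $\chi/2$ of them.
\item[(b)] $c_k\to-\infty$, $u_k-c_k\to v$ weakly in $W^{1,p}(\Sp)$ for all $1<p<2$, and
\[
-\Delta_{\Sp}v=\sum_x\Theta(x)\delta_x-1.
\]
There are at most two levels. If $s_l$ is the number of bubbles at level $l$, and $J$ is the set of $i$ such that there is a singular bubble at $p_i$, then
\[
s_1-s_2=\frac\chi2-\sum_{i\in J}\beta_i.
\]
\end{itemize}
If $\chi<2$, or if $\beta_i\le1$ for all $i$, then there is no bubble in case \textup{(a)}, and $s_2=0$ in case \textup{(b)}.
\end{theorem}

Without a divisor, the blowup theory goes back to Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS}; see \cite{MMM} for a recent extension to Palais--Smale sequences. With a divisor and a gradient bound on $K_k$, the concentrated masses were found in \cite{BT,BMo}; see also \cite{Ta}. For continuous curvature, the proof in \cite{CLW} uses a neck formula and an area identity from the companion paper \cite{CLWneg}, the classification theorems of \cite{CL,Tr88}, and a case analysis of the bubble tree.

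We give a simpler proof of all three theorems, which quotes only Green's formula and interior $W^{2,q}$ regularity. The usual argument shows first that necks carry no area and then deduces that mass is quantized. We reverse this order. An explicit inequality (Lemma \ref{lem:hol}) shows that a small disc with short boundary has mass close to the discrete set
\begin{equation}\label{eq:Lambda}
\Lambda=4\pi\Z\cup\bigcup_{i=1}^m(4\pi\beta_i+4\pi\Z),
\end{equation}
whatever happens inside the disc. We then rescale so as to lose less mass than the smallest gap of $\Lambda$, and therefore lose none.

The closest precedent for the holonomy argument is the work of Lee, Li, Wei, Yang and Zhang \cite{LLWYZ}. They use an almost flat unitary connection to obtain congruences for the local masses, and for the total masses of rescaled limits, of singular $SU(3)$ Toda systems. Their weights have bounded second derivatives and are absorbed into the unknowns. Here we freeze the coefficient instead, so that the error involves only the oscillation of $K_k$. For constant curvature, holonomy constraints are the basis of \cite{MP}. The other tools are classical, and we include their proofs. The use of Jensen's inequality comes from \cite{BM}, and the symmetrized Pohozaev identity follows Ohtsuka--Suzuki \cite{OS}. Rescaling so as to leave a fixed small mass outside is familiar from harmonic maps \cite{Pa}.

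\section{Preliminaries}

Let $u_k$ be as in Theorem \ref{thm:conv}. The measures $\mu_k=K_ke^{2u_k}dV_{\Sp}$ have total mass tending to $2\pi\chi$, so we may assume that they converge weakly. Project stereographically from a point that is neither an atom of the limit nor one of the $p_i$. No mass concentrates at that point, so no bubble forms there. On $\R^2$, the function $U_k=u_k+\log\frac2{1+|x|^2}$ satisfies
\[
\mu_k=K_ke^{2U_k}dx,\qquad -\Delta U_k=\kappa_k:=\mu_k-2\pi\sum_i\beta_i^k\delta_{p_i}.
\]
The Green function of $\Sp$ is $-\frac1{2\pi}$ times the logarithm of the chordal distance, up to a constant, and $\kappa_k(\R^2)=4\pi$. Hence $U_k-\Gamma\kappa_k$ is constant, where
\[
\Gamma\kappa(x)=\int_{\R^2}\Gamma(x,y)\,d\kappa(y),\qquad \Gamma(x,y)=\frac1{2\pi}\log\frac{\sqrt{1+|y|^2}}{|x-y|}.
\]
We write $D_r(x)$ for a Euclidean disc, and $D_r=D_r(0)$.

\begin{lem}\label{lem:pot}
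Let $\nu_k\to\nu$ vaguely be signed measures on $\R^2$ with bounded total variation.
\begin{itemize}
\item[(1)] $\Gamma\nu_k\to\Gamma\nu$ in $W^{1,p}_{\loc}(\R^2)$ for $1\le p<2$.
\item[(2)] If $\nu_k^+(B)\le a$ on a disc $B$, and $1\le q<2\pi/a$, then $e^{2\Gamma\nu_k}$ is bounded in $L^q_{\loc}(B)$.
\end{itemize}
\end{lem}

\begin{proof}
The map $y\mapsto\Gamma(\cdot,y)\in W^{1,p}(D_R)$ is continuous and vanishes at infinity. It is thus a uniform limit of finite sums $\sum\varphi_j(y)f_j$ with $\varphi_j\in C_c(\R^2)$, which gives (1).

For $x$ in a compact subset of $B$, the kernel is bounded below for all $y$ and bounded above for $y\notin B$. So there are probability measures $\omega_k$ on $B$ with
\[
\Gamma\nu_k(x)\le C+\frac a{2\pi}\int\log\frac{\operatorname{diam}B}{|x-y|}\,d\omega_k(y).
\]
Jensen's inequality gives $e^{2q\Gamma\nu_k(x)}\le C\int|x-y|^{-qa/\pi}d\omega_k(y)$. Since $qa/\pi<2$, integration in $x$ proves (2).
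\end{proof}

Applied to a single measure $\nu$, part (2) shows that $e^{2\Gamma\nu}\in L^q_{\loc}$ for all $q<\infty$ away from the atoms of $\nu$. The solutions considered below are therefore in $W^{2,q}_{\loc}$, and in $C^1$, away from their point sources.

A \emph{frame at} $x_0\in\R^2$ is a sequence $F=(x_k,r_k)$ with $x_k\to x_0$ and $0<r_k\to0$. We also allow the \emph{base frame} $O=(0,1)$. Let $\mu_k^F$ and $\kappa_k^F$ be the pullbacks of $\mu_k$ and $\kappa_k$ under $x\mapsto x_k+r_kx$. This map changes $\Gamma(x,y)$ by a bounded function of $y$ alone, so for some constants $c_k^F$,
\[
U_k^F(x):=U_k(x_k+r_kx)+\log r_k=c_k^F+\Gamma\kappa_k^F(x).
\]
Whenever a frame is introduced, we pass to a subsequence along which $\mu_k^F\to\mu^F$ vaguely, $c_k^F\to c^F\in[-\infty,\infty]$, and each $(p_i-x_k)/r_k$ converges in $\R^2\cup\{\infty\}$. Put $b^F(y)=\beta_i$ if this last limit is the finite point $y$, and $b^F(y)=0$ at all other points. Then $\kappa_k^F\to\kappa^F:=\mu^F-2\pi\sum_yb^F(y)\delta_y$. Finally, set
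\[
U^F=c^F+\Gamma\kappa^F,\qquad \sigma^F(y)=\mu^F(\{y\}),
\]
and let $K^F=K$ if $F=O$, and $K^F=K(x_0)$ otherwise.

\begin{lem}\label{lem:limit}
In every frame, $c^F<\infty$, the measure $\mu^F$ has finitely many atoms, and
\[
\mu^F=K^Fe^{2U^F}dx+\sum_y\sigma^F(y)\delta_y,
\]
where the first term is zero if $c^F=-\infty$. If $c^F>-\infty$, then
\begin{equation}\label{eq:upper}
\sigma^F(y)<2\pi\big(1+b^F(y)\big)\ \text{ for all }y,\qquad\text{and}\qquad \sigma^F(y)=0\ \text{ unless }b^F(y)>0.
\end{equation}
\end{lem}

\begin{proof}
The set $S=\{y:\sigma^F(y)\ge2\pi\min(1,1+b^F(y))\}$ is finite. Each point outside $S$ lies in a disc $B$ with $\limsup_k(\kappa_k^F)^+(B)<2\pi$. By Lemma \ref{lem:pot} and Vitali's theorem, $e^{2\Gamma\kappa_k^F}\to e^{2\Gamma\kappa^F}$ in $L^1_{\loc}(\R^2\setminus S)$. The masses are bounded, so $c^F<\infty$. The formula for $\mu^F$ follows, with all atoms in $S$.

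Let $c^F>-\infty$. Since $\kappa^F\ge0$ in a punctured neighbourhood of $y$, we have there
\[
e^{2U^F(x)}\ge C^{-1}|x-y|^{-\kappa^F(\{y\})/\pi}.
\]
The left side is integrable, so $\kappa^F(\{y\})<2\pi$. This is the first claim in \eqref{eq:upper}. For $y\in S$ it forces $b^F(y)>0$.
\end{proof}

The following notions are those of \cite{CLW}, written in terms of frames.

\begin{defi}\label{def:bubble}
A frame $F\ne O$ is a \emph{bubble} if $c^F>-\infty$, that is, if $U_k^F$ converges in $W^{1,p}_{\loc}(\R^2)$ for $p<2$. Its \emph{mass} is $M(F)=\int K^Fe^{2U^F}dx>0$. It is \emph{singular at $p_i$} if $(p_i-x_k)/r_k$ stays bounded, even when the resulting cone angle happens to be $2\pi$. If this holds for no $i$, it is \emph{regular}.

A frame $G=(x_k',r_k')$ is \emph{equivalent} to $F=(x_k,r_k)$ if $\log(r_k'/r_k)$ and $(x_k'-x_k)/r_k$ are bounded. It \emph{lies over the point $y$ of $F$} if $r_k'/r_k\to0$ and $(x_k'-x_k)/r_k\to y$. Bubbles are counted up to equivalence. A bubble is at \emph{level $1$} if it lies over no bubble, and at \emph{level $l+1$} if it lies over one at level $l$.
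\end{defi}

If $G$ lies over the point $y$ of $F$, every fixed disc of $G$ shrinks to $y$ in the coordinates of $F$. Hence
\begin{equation}\label{eq:over}
\mu^G(\R^2)\le\sigma^F(y).
\end{equation}

\begin{lem}[Pohozaev identity]\label{lem:poh}
Let $U=c+\Gamma(\mu-2\pi\sum_ja_j\delta_{q_j})$, where the sum is finite, $\mu=he^{2U}dx$ has finite mass, and $0<h\in C^1$. If $X\in C^1_c(\R^2,\R^2)$ vanishes at each $q_j$, then
\[
\int\Big(\dv X+X\cdot\nabla\log h+2\sum_ja_j\frac{X\cdot(x-q_j)}{|x-q_j|^2}\Big)d\mu
=\frac1{2\pi}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu\,d\mu.
\]
\end{lem}

\begin{proof}
If $X$ vanishes near the $q_j$, expand $\int\dv(he^{2U}X)\,dx=0$, insert
\[
\nabla U(x)=\sum_ja_j\frac{x-q_j}{|x-q_j|^2}-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\,d\mu(y),
\]
and symmetrize the double integral. It converges absolutely, because $he^{2U}$ is bounded near the support of $X$. In general, cut $X$ off at distance $\varepsilon$ from the $q_j$. The resulting fields are uniformly Lipschitz, so bounded convergence applies as $\varepsilon\to0$.
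\end{proof}

Fix $\varphi\in C_c^\infty(D_2)$ with $\varphi=1$ on $D_1$. The next statement recovers the masses known from \cite{CL,PT}.

\begin{cor}\label{cor:mass}
A regular bubble $F$ has no atoms, and $M(F)=4\pi$. If a bubble $F$ is singular at $p_i$, and $\sigma\ge0$ is the value of $\sigma^F$ at the rescaled limit of $p_i$, then
\begin{equation}\label{eq:sing}
M(F)=4\pi(1+\beta_i)-2\sigma,\qquad \mu^F(\R^2)=4\pi(1+\beta_i)-\sigma>2\pi(1+\beta_i).
\end{equation}
\end{cor}

\begin{proof}
By Lemma \ref{lem:limit}, after a translation, $\kappa^F=K^Fe^{2U^F}dx-2\pi a\delta_0$. Here $a=0$ in the regular case and $a=\beta_i-\sigma/2\pi$ in the singular case. Take $X=\varphi(x/R)x$ in Lemma \ref{lem:poh} and let $R\to\infty$. Since $K^F$ is constant, bounded convergence gives $(2+2a)M(F)=M(F)^2/2\pi$. Thus $M(F)=4\pi(1+a)$. The inequality in \eqref{eq:sing} follows from \eqref{eq:upper}.
\end{proof}

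\section{Conical metrics of positive curvature on $\Sp$}

\subsection{Holonomy and quantization}

The idea of the next lemma is to roll a round sphere along concentric circles. If the curvature is nearly that of the sphere, the angle of the resulting rotation hardly depends on the circle. For a short circle, this angle is determined by the enclosed curvature.

\begin{lem}\label{lem:hol}
Let $B$ be an open disc, $z_0\in B$ and $b\in\R$. Suppose that $-\Delta U=he^{2U}-2\pi b\delta_{z_0}$ near $\overline B$, where $h$ is bounded, $e^{2U}\in L^1(B)$, and $U\in W^{2,q}_{\loc}$ away from $z_0$ for some $q>2$. Put $M=\int_Bhe^{2U}dx$. Then for every $\lambda>0$,
\begin{equation}\label{eq:hol}
4\,\Big|\sin\frac M4\,\sin\Big(\frac M4-\pi b\Big)\Big|\le\sqrt\lambda\int_{\partial B}e^U\,ds+\int_B|h-\lambda|\,e^{2U}dx.
\end{equation}
\end{lem}

\begin{proof}
Adding a constant to $U$ and pulling the metric back by a M\"obius map, we may assume that $\lambda=1$, $B=D_1$ and $z_0=0$. For $t\le0$ put
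\[
w(t,\theta)=U(e^{t+i\theta})+t,\qquad L(t)=\int_0^{2\pi}e^w\,d\theta,\qquad \psi(t)=\frac12\int_0^{2\pi}w_t\,d\theta.
\]
We claim that
\begin{equation}\label{eq:cyl}
2\,|\cos\psi(0)-\cos\psi(t)|\le L(0)+L(t)+\int_t^0\!\!\int_0^{2\pi}|\Delta w+e^{2w}|.
\end{equation}
We prove this for every smooth $w$ on the cylinder. The $W^{2,q}$ case follows by approximation.

Consider the imaginary quaternions
\[
P=\tfrac12(e^w\qi-w_\theta\qk),\qquad Q=\tfrac12(e^w\qj+w_t\qk).
\]
Their commutator is $[P,Q]=\frac12(e^{2w}\qk-e^ww_t\qj+e^ww_\theta\qi)$, so
\[
\Omega:=Q_t-P_\theta+[P,Q]=\tfrac12(\Delta w+e^{2w})\,\qk.
\]
Define unit quaternions $\Phi(t,\theta)$ by $\Phi_\theta=\Phi Q$ and $\Phi(t,0)=1$, and let $\eta(t)=\Phi(t,2\pi)$. Differentiation gives
\[
\partial_\theta\big((\Phi_t-\Phi P)\Phi^{-1}\big)=\Phi\,\Omega\,\Phi^{-1}.
\]
Integrate over $[0,2\pi]$ and multiply on the right by $\eta$. As $P$ is periodic in $\theta$, we get
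\[
\eta'+[P(t,0),\eta]=\Big(\int_0^{2\pi}\Phi\,\Omega\,\Phi^{-1}d\theta\Big)\eta.
\]
Commutators have zero real part, so
\begin{equation}\label{eq:trace}
|(\re\eta)'|\le\frac12\int_0^{2\pi}|\Delta w+e^{2w}|\,d\theta.
\end{equation}
Next let $\Psi(t,\theta)=\exp\big(\frac{\qk}2\int_0^\theta w_t\big)$. Then $(\Phi\Psi^{-1})_\theta=\frac12e^w\,\Phi\,\qj\,\Psi^{-1}$ has norm $\frac12e^w$. Hence $|\eta(t)-\Psi(t,2\pi)|\le\frac12L(t)$, and taking real parts gives
\[
|\re\eta(t)-\cos\psi(t)|\le\tfrac12L(t).
\]
Together with \eqref{eq:trace}, this proves \eqref{eq:cyl}.

For our solution, $\Delta w+e^{2w}=(1-h)e^{2w}$, and the divergence theorem gives
\[
\psi(t)=\pi(1+b)-\frac12\int_{D_{e^t}}he^{2U}dx.
\]
Since $\int_{-\infty}^0L^2dt\le2\pi\int_Be^{2U}dx<\infty$, we can let $t\to-\infty$ along a sequence with $L(t)\to0$. The left side of \eqref{eq:cyl} tends to $2|\cos(\pi(1+b)-M/2)-\cos\pi(1+b)|$, which is the left side of \eqref{eq:hol}.
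\end{proof}

\begin{cor}\label{cor:quant}
Every $\sigma^F(y)$ belongs to the set $\Lambda$ of \eqref{eq:Lambda}. So does $\mu^F(\R^2)$ if $F\ne O$.
\end{cor}

\begin{proof}
Let $\ell$ be the number in question. In the coordinates of $F$, take the discs $D_{R_k}(y)$ with $R_k\to0$ in the first case, and $D_{R_k}$ with $R_k\to\infty$ in the second. If $R_k$ varies slowly enough, these correspond to discs $D_{\rho_k}(z_k)$ in the original plane that shrink to a point $x_0$ and satisfy
\[
\mu_k(D_{\rho_k}(z_k))\to\ell,\qquad \mu_k(D_{2\rho_k}(z_k))\to\ell.
\]
By the Cauchy--Schwarz inequality and the positive lower bound on $K_k$,
\[
\int_{\rho_k}^{2\rho_k}\Big(\int_{\partial D_r(z_k)}e^{U_k}ds\Big)^2\frac{dr}r\le2\pi\int_{D_{2\rho_k}(z_k)\setminus D_{\rho_k}(z_k)}e^{2U_k}dx\longrightarrow0.
\]
So there are intermediate discs $B_k$ with $\int_{\partial B_k}e^{U_k}ds\to0$ whose boundaries miss the $p_i$. For large $k$, each $B_k$ contains at most one $p_i$. Apply Lemma \ref{lem:hol} on $B_k$ with $\lambda=K(x_0)$. The right side tends to zero, because $\sup_{B_k}|K_k-K(x_0)|\to0$ and the areas are bounded. Thus $\sin(\ell/4)\sin(\ell/4-\pi b)=0$ for some $b\in\{0,\beta_1,\dots,\beta_m\}$, that is, $\ell\in\Lambda$.
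\end{proof}

\subsection{The bubble tree}

\begin{pro}[Area identity]\label{pro:area}
Let $F$ be a frame and $y\in\R^2$. Along a subsequence, there are pairwise inequivalent bubbles $G_1,\dots,G_n$ over the point $y$ of $F$, with $n\ge0$, such that
\[
\sigma^F(y)=M(G_1)+\dots+M(G_n).
\]
No further subsequence has a bubble over $y$ that is inequivalent to all of these.
\end{pro}

\begin{proof}
The set $\Lambda$ is a finite union of cosets of $4\pi\Z$, so we can fix $\delta>0$ smaller than the distance between any two of its points. Write $\sigma=\sigma^F(y)$. We use induction on $\lceil\sigma/\delta\rceil$, for all frames at once. If $\sigma=0$, there is no bubble over $y$, by \eqref{eq:over}. Otherwise $\sigma>\delta$, since $0$ and $\sigma$ lie in $\Lambda$.

Work in the coordinates of $F$. Fix a closed disc $B$ centred at $y$ that contains no other atom of $\mu^F$. For large $k$, choose a closed disc $\overline D_{\rho_k}(z_k)$ of least radius such that
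\[
\mu_k^F\big(B\cap\overline D_{\rho_k}(z_k)\big)\ge\sigma-\delta.
\]
Then $0<\rho_k\to0$. Every limit point of $z_k$ is an atom in $B$, so $z_k\to y$. Thus $(z_k,\rho_k)$ defines a frame $H$ over $y$, and by \eqref{eq:over},
\[
\sigma-\delta\le\mu^H(\R^2)\le\sigma.
\]
Both $\mu^H(\R^2)$ and $\sigma$ lie in $\Lambda$ by Corollary \ref{cor:quant}. Hence
\begin{equation}\label{eq:noloss}
\mu^H(\R^2)=\sigma.
\end{equation}
By the minimality of $\rho_k$, each of the finitely many atoms of $\mu^H$ has mass at most $\sigma-\delta$. Apply the induction hypothesis to them, and add $H$ itself to the resulting list if it is a bubble. Lemma \ref{lem:limit} and \eqref{eq:noloss} give the identity.

Now let $G$ be any bubble over $y$, written as $(a_k,t_k)$ in the coordinates of $H$. If $|a_k|+t_k$ is bounded, then along a subsequence $G$ is equivalent to $H$ or lies over a point of $H$. In either case it is already listed. Otherwise, along a subsequence, there is a disc $E$ such that $a_k+t_kE$ leaves every compact set: take any disc whose closure misses the limit of $-a_k/t_k$ in $\R^2\cup\{\infty\}$. These sets still shrink to $y$ in the coordinates of $F$. Therefore $\sigma\ge\mu^H(\R^2)+\mu^G(E)$, which contradicts \eqref{eq:noloss} because $\mu^G(E)>0$.
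\end{proof}

The shape of the tree is determined by the opposite inequalities in \eqref{eq:upper} and \eqref{eq:sing}.

\begin{lem}\label{lem:top}
Suppose that $c^F>-\infty$ and that $n\ge1$ bubbles lie over the point $y$ of $F$. Then $y$ is the rescaled limit of some $p_i$ with $\beta_i>1$. These bubbles are regular, no bubble lies over any of them, and $\sigma^F(y)=4\pi n$.
\end{lem}

\begin{proof}
By \eqref{eq:over}, $y$ is an atom. By \eqref{eq:upper}, it is the rescaled limit of some $p_i$, and $\sigma^F(y)<2\pi(1+\beta_i)$. A singular bubble over $y$ would be singular at $p_i$, and \eqref{eq:sing} would contradict \eqref{eq:over}. So all $n$ bubbles are regular. They have no atoms, hence no bubbles over them. Proposition \ref{pro:area} and Corollary \ref{cor:mass} give $4\pi n=\sigma^F(y)<2\pi(1+\beta_i)$, and so $\beta_i>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
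By Green's formula, $u_k-c_k$ is bounded in $W^{1,p}(\Sp)$ for $p<2$. Along a subsequence it converges weakly to some $v$ with $-\Delta_{\Sp}v=\kappa^O-1$. Since $U_k-c_k^O$ also converges in $L^1_{\loc}$, the difference $c_k-c_k^O$ has a finite limit. So $u_k$ converges weakly if $c^O>-\infty$, and $c_k\to-\infty$ otherwise. Lemma \ref{lem:limit} gives the two limit equations, with $\Theta=\sigma^O-2\pi b^O$.

Proposition \ref{pro:area}, applied at the atoms of $\mu^O$, lists all the bubbles $G$ and gives
\begin{equation}\label{eq:total}
2\pi\chi=\int_{\R^2}Ke^{2U^O}dx+\sum_GM(G).
\end{equation}
If $c^O>-\infty$, then (a) follows from \eqref{eq:total} and Lemma \ref{lem:top} with $F=O$.

Let $c^O=-\infty$. By Lemma \ref{lem:top}, a bubble that lies over another bubble is regular and has nothing over it, and the lower bubble is singular. So there are at most two levels, and singular bubbles are at level $1$. Two inequivalent singular bubbles at the same $p_i$ would lie one over the other along a subsequence, so there is exactly one for each $i\in J$. If $n_i$ bubbles lie over it, its mass is $4\pi(1+\beta_i-2n_i)$ by \eqref{eq:sing}. All other bubbles have mass $4\pi$, and $\sum_{i\in J}n_i=s_2$. Thus \eqref{eq:total} becomes
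\[
\frac\chi2=s_1+s_2+\sum_{i\in J}(\beta_i-2n_i)=s_1-s_2+\sum_{i\in J}\beta_i,
\]
which proves (b).

Finally, the situation of Lemma \ref{lem:top} requires some $\beta_i>1$. It also requires a bubble of mass $4\pi$, and hence $\chi\ge2$. This proves the last assertion.
\end{proof}

\subsection{The case of $C^1$ convergence}

Here the Pohozaev identity applies to the sequence itself, and bubbles are not needed. We obtain the mass formula of \cite{BT,BMo}.

\begin{pro}\label{pro:C1}
If $K_k\to K$ in $C^1(\Sp)$, then every atom $x_0$ of $\mu^O$ has mass $4\pi(1+b^O(x_0))$. In particular, $\mu^O$ has no atoms if $c^O>-\infty$.
\end{pro}

\begin{proof}
Let $\sigma=\sigma^O(x_0)>0$. Choose $r_k\to0$ so slowly that $\mu_k(D_{r_k^2}(x_0))$ and $\mu_k(D_{\sqrt{r_k}}(x_0))$ both tend to $\sigma$. In the frame $F=(x_0,r_k)$ we then have $\mu^F=\sigma\delta_0$. Apply Lemma \ref{lem:poh} to $U_k^F$ with $X=\varphi(x)x$. On $D_2$ we have $\nabla\log h=O(r_k)$, and the points $p_i\ne x_0$ escape to infinity. So the left side tends to $(2+2b^O(x_0))\sigma$. The kernel on the right is bounded, equals $1$ on $D_1\times D_1$, and tends to zero as $|x|+|y|\to\infty$. So the right side tends to $\sigma^2/2\pi$. This gives the mass, and \eqref{eq:upper} gives the last statement.
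\end{proof}

\subsection{Nonexistence near given data}

\begin{proof}[Proof of Theorems \ref{thm:C0} and \ref{thm:C1}]
If the conclusion fails, there are solutions $u_k$ with data $(K_k,\beta^k)\to(K,\beta)$ in the relevant topology. Pass to a subsequence as in Theorem \ref{thm:conv}.

In case (a), $\mu^O$ has no atoms. For Theorem \ref{thm:C0} this follows from the last assertion of Theorem \ref{thm:conv} and Proposition \ref{pro:area}. For Theorem \ref{thm:C1} it follows from Proposition \ref{pro:C1}. Then $u$ solves \eqref{eq:main} with data $(K,\beta)$, contrary to the hypothesis.

In case (b), there are an integer $t\ge0$ and a set $J\subset\{1,\dots,m\}$ such that
\[
\frac\chi2=t+\sum_{j\in J}(1+\beta_j).
\]
For Theorem \ref{thm:C0} this holds with $t=s_1-|J|$, because $s_2=0$. For Theorem \ref{thm:C1} it follows by adding the atoms in Proposition \ref{pro:C1}. All terms on the right are nonnegative. Hence $t\le\lfloor\chi/2\rfloor$, and $\beta_j\le\chi/2-1=\frac12\sum_i\beta_i$ for each $j\in J$. This contradicts \eqref{eq:Am}.
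\end{proof}

\begin{thebibliography}{99}

\bibitem{BMo} D. Bartolucci and E. Montefusco, \emph{Blow-up analysis, existence and qualitative properties of solutions for the two-dimensional Emden--Fowler equation with singular potential}, Math. Methods Appl. Sci. \textbf{30} (2007), 2309--2327.

\bibitem{BT} D. Bartolucci and G. Tarantello, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. \textbf{229} (2002), 3--47.

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CLWneg} J. Chen, Y. Li and Y. Wu, \emph{Prescribing negative curvature with cusps and conical singularities on compact surface}, arXiv:2408.12195.

\bibitem{CLW} J. Chen, Y. Li and Y. Wu, \emph{Prescribing positive curvature with conical singularities on $\mathbb S^2$}, arXiv:2408.12201.

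\bibitem{CL} W. Chen and C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991), 615--622.

\bibitem{Dey} S. Dey, \emph{Spherical metrics with conical singularities on 2-spheres}, Geom. Dedicata \textbf{196} (2018), 53--61.

\bibitem{Er} A. Eremenko, \emph{Metrics of positive curvature with conic singularities on the sphere}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3349--3355.

\bibitem{LLWYZ} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang, \emph{Degree counting for singular $SU(3)$ Toda systems}, arXiv:2611.40595.

\bibitem{LS} Y. Y. Li and I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. \textbf{43} (1994), 1255--1270.

\bibitem{MMM} A. Malchiodi, F. Malizia and L. Martinazzi, \emph{Quantization for Palais--Smale sequences of the Liouville functional on closed surfaces}, arXiv:2609.21851.

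\bibitem{MP} G. Mondello and D. Panov, \emph{Spherical metrics with conical singularities on a 2-sphere: angle constraints}, Int. Math. Res. Not. (2016), no.~16, 4937--4995.

\bibitem{OS} H. Ohtsuka and T. Suzuki, \emph{Palais--Smale sequence relative to the Trudinger--Moser inequality}, Calc. Var. Partial Differential Equations \textbf{17} (2003), 235--255.

\bibitem{Pa} T. H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. \textbf{44} (1996), 595--633.

\bibitem{PT} J. Prajapat and G. Tarantello, \emph{On a class of elliptic problems in $\mathbb R^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 967--985.

\bibitem{Ta} G. Tarantello, \emph{A quantization property for blow up solutions of singular Liouville-type equations}, J. Funct. Anal. \textbf{219} (2005), 368--399.

\bibitem{Tr88} M. Troyanov, \emph{Metrics of constant curvature on a sphere with two conical singularities}, in: Differential Geometry (Pe\~n\'\i scola, 1988), Lecture Notes in Math. 1410, Springer, 1989, 296--306.

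\bibitem{Tr91} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. \textbf{324} (1991), 793--821.

\end{thebibliography}

\end{document}
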